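# Neutral pion mass in a warm magnetized medium: exact inequalities in the linear sigma model coupled to quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the neutral pion mass responds to a magnetic field $B$ and a temperature $T$ in the linear sigma model coupled to quarks. The complete one-loop pole mass decreases strictly with $B$, at every field, temperature and coupling and in an explicit range of chemical potential. It does not always increase with $T$: for realistic masses it first falls, at every $B\neq0$. We then treat all meson loops nonperturbatively, with a lattice cutoff and the quark loop as a local potential. Correlation inequalities show that the field always raises the condensate and lowers the static $\pi^0$ mass, which bounds the pole mass from above. Meson fluctuations therefore cannot produce inverse magnetic catalysis.

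## I. INTRODUCTION

Heavy-ion collisions create magnetic fields comparable to the hadronic scale. The neutral pion feels such a field through its charged constituents, and lattice QCD finds that it becomes lighter [1].

In the linear sigma model coupled to quarks (LSMq), this decrease was obtained for weak and strong fields in Ref. [2], while Ref. [3] found a minimum at intermediate field. Das and Haque [4] included temperature. For one parameter set, with $T\le140$ MeV and $eB\le20m_\pi^2$, they found numerically that the mass falls with $B$ and rises with $T$. The complete one-loop self-energies have since been given as proper-time integrals [5]. Numerical results also exist in the functional renormalization group [6] and the Nambu–Jona-Lasinio (NJL) model [7,8]. Chiral perturbation theory (ChPT) covers small $B$ and $T$ [9,10].

These results depend on a parameter choice, an expansion or a resummation scheme, and the scheme matters. With dressed couplings and ring diagrams, the LSMq has been reported to show inverse magnetic catalysis [11], meaning a transition temperature that falls with $B$. To our knowledge, the sign of the magnetic effect has not been established independently of such choices.

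We prove three theorems. The first two give the dependence on $B$ and $T$ at one loop. The third is nonperturbative. It combines the two-plane decomposition of $O(4)$ spins due to Dunlop and to Kunz, Pfister and Vuillermot [12] with an inequality of Messager, Miracle-Solé and Pfister [13]. The new step is that a gauge field acting on one plane increases the correlations in the other. This goes beyond the diamagnetic inequality [14], which orders partition functions.

Section II defines the model and Sec. III gives the self-energy. Section IV contains the theorems, Sec. V discusses them, and Sec. VI concludes. Technical steps are in the appendices.

## II. LINEAR SIGMA MODEL COUPLED TO QUARKS

With $\phi=(\sigma,\boldsymbol\pi)$, the Euclidean Lagrangian is
$$
\mathcal L=\tfrac12|D_\nu\phi|^2-\tfrac{a^2}{2}\phi^2+\tfrac\lambda4(\phi^2)^2-h\sigma+\bar\psi\left[\gamma_\nu D_\nu-\mu\gamma_0+g(\sigma+i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi)\right]\psi. \tag{1}
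$$
The field $B\ge0$ points along $z$ and couples to $\pi^\pm$ and the quarks. At the classical minimum $\sigma=f$,
$$
m_\pi^2=\lambda f^2-a^2=h/f,\qquad \Delta\equiv m_\sigma^2-m_\pi^2=2\lambda f^2,\qquad m_q=gf .
$$

Apart from the term $h\sigma$, the axial rotation of $(\sigma,\pi^0)$ remains a symmetry. It has no anomaly because $\mathbf E\cdot\mathbf B=0$. Define the *static mass* $m_{\rm st}^2$ as the inverse $\pi^0$ propagator at zero four-momentum. The Ward identity reads
$$
m_{\rm st}^2=h/v,\qquad v=\langle\sigma\rangle. \tag{2}
$$

## III. SELF-ENERGY OF THE NEUTRAL PION

We take the pion at rest with energy $\omega$. The diagrams are those of Ref. [5]. We arrange them so that Eq. (2) is manifest.

### A. Quark–antiquark loop

Let $b_f=|q_fB|$ and $E^2=m_q^2+k_z^2+2\ell b_f$. Let $w=1-n_F(E-\mu)-n_F(E+\mu)$, and define
$$
\langle\!\langle F\rangle\!\rangle=N_c\sum_{f=u,d}\frac{b_f}{2\pi}\sum_{\ell\ge0}(2-\delta_{\ell0})\int\frac{dk_z}{2\pi}\,F .
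$$
The pion vertex $i\gamma^0\gamma_5$ squares to one and anticommutes with the Dirac Hamiltonian. It therefore maps each level $-E$ to a level $+E$ with unit amplitude. Second-order perturbation theory gives
$$
\Pi_q(\omega)=-g^2\Big\langle\!\!\Big\langle\frac{4Ew}{4E^2-\omega^2}\Big\rangle\!\!\Big\rangle=-g^2J-g^2\omega^2K(\omega),
$$
where
$$
J=\Big\langle\!\!\Big\langle\frac wE\Big\rangle\!\!\Big\rangle,\qquad K(\omega)=\Big\langle\!\!\Big\langle\frac{w}{E(4E^2-\omega^2)}\Big\rangle\!\!\Big\rangle. \tag{3}
$$
The quark effective potential obeys $d\Omega_q/d(v^2)=-g^2J/2$.

### B. Meson loops

Let $I_\sigma$, $I_0$ and $I_c$ be the $\sigma$, $\pi^0$ and charged-pion propagators at coincident points. Only $I_c$ depends on $B$:
$$
I_c=\frac1{16\pi^2}\int_0^\infty\frac{ds}{s^2}\,e^{-m_\pi^2s}\,\frac{eBs}{\sinh eBs}\sum_{n\in\mathbb Z}e^{-n^2/(4T^2s)}. \tag{4}
$$
The tadpoles contribute $\lambda(I_\sigma+3I_0+2I_c)$.

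There is also a $\sigma\pi^0$ bubble, $-2\lambda\Delta\,Y(\omega)$, where $Y$ is the loop integral of the two propagators. It is independent of $B$, and partial fractions give $Y(0)=(I_0-I_\sigma)/\Delta$. This diagram is absent from Ref. [4] but is required by Eq. (2).

Finally, the condensate shifts by
$$
\delta v=-fX/m_\sigma^2,\qquad X=\lambda(3I_\sigma+I_0+2I_c)-g^2J,
$$
which adds $2\lambda f\delta v=-X\Delta/m_\sigma^2$. At $\omega=0$ the other diagrams sum to $X$. The inverse propagator is therefore
$$
\Gamma(\omega)=m_\pi^2-\omega^2+\frac{m_\pi^2}{m_\sigma^2}X-2\lambda\Delta\,[Y(\omega)-Y(0)]-g^2\omega^2K(\omega). \tag{5}
$$
In particular $\Gamma(0)=m_\pi^2(1-\delta v/f)$, as Eq. (2) demands.

The divergences do not depend on $B$, $T$ or $\mu$. We remove them with vacuum counterterms chosen so that $\Gamma_{\rm vac}(m_\pi)=0$. The one-loop pole mass is then
$$
M^2(B,T)=m_\pi^2+\operatorname{Re}\Gamma(m_\pi). \tag{6}
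$$

## IV. $\pi^0$ MASS

### A. Field dependence at one loop

**Theorem 1.** *Let $\lambda,g,h>0$ and $T\ge0$. Suppose that*
$$
|\mu|<m_q\sin\frac\pi8\approx0.38\,m_q\qquad\text{or}\qquad|\mu|<\pi T\tan\frac\pi{16}\approx0.62\,T. \tag{7}
$$
*For each $0\le\omega<2m_q$, $\operatorname{Re}\Gamma(\omega)$ is strictly decreasing in $B$ on $[0,\infty)$. Consequently:*

*(a) $m_{\rm st}^2$ decreases strictly with $B$, and so does $M^2$ if $m_\pi<2m_q$.*

*(b) For $B>0$, and as long as $\Gamma(0)>0$, the dispersion equation $\operatorname{Re}\Gamma(\omega)=0$ has a smallest root in $(0,2m_q)$. This root decreases strictly with $B$.*

*Proof.* The field enters Eq. (5) only through $I_c$, $J$ and $K$. Since $x/\sinh x$ decreases, so does $I_c$. It remains to show that $J$ and $K$ increase.

Appendix A proves that $\langle\!\langle F\rangle\!\rangle$ increases strictly with $B$ whenever $F'''<0$, where derivatives are taken with respect to $u=E^2$. For $J$ and $T>0$, use the Matsubara representation with $\omega_n=(2n+1)\pi T$:
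$$
F_J(u)=\frac wE=4T\sum_{n\ge0}\operatorname{Re}\frac1{z_n},\qquad z_n=u+(\omega_n-i\mu)^2 .
$$
Either condition in Eq. (7) implies $|\arg z_n|<\pi/8$:

- For the first, $\operatorname{Re}z_n\ge2\omega_n\sqrt{u-\mu^2}$ and $|\operatorname{Im}z_n|=2\omega_n|\mu|$. Hence $\sin|\arg z_n|\le|\mu|/m_q$.
- For the second, $|\arg z_n|\le2\arctan(|\mu|/\pi T)$.

It follows that
$$
(-1)^jF_J^{(j)}=4T\,j!\sum_{n\ge0}\operatorname{Re}z_n^{-j-1}>0,\qquad j=0,1,2,3. \tag{8}
$$
At $T=0$ we have $F_J=u^{-1/2}$, with the same signs. The derivatives of $1/(4u-\omega^2)$ also alternate in sign. By the Leibniz rule, so do the first three derivatives of the integrand of $K$. This proves the monotonicity and (a).

For (b), $\operatorname{Re}\Gamma$ is continuous on $[0,2m_q)$. The lowest Landau level makes $K\to+\infty$ at threshold, as in the NJL model [7], so a root exists. If $\omega_*$ is the smallest root at $B$, then $\operatorname{Re}\Gamma(\omega_*)<0$ at every $B'>B$. Hence there is a smaller root at $B'$. ∎

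Some restriction on $\mu$ is necessary. Take $T=0$ and a small Fermi momentum $p_F$. For $eB>3p_F^2/2$ the Fermi sea lies in the lowest level and contributes $-N_c\,eB\,p_F/(2\pi^2m_q)$ to $J$, to leading order in $p_F$. All other field-dependent terms are $O(B^2)$. For small enough $p_F$ there is thus a window in which $m_{\rm st}$ rises with $B$.

### B. Temperature dependence at one loop

A superscript $T$ denotes the thermal part of a loop.

**Theorem 2.** *(a) For $|\mu|<m_q$ and any $B$, the one-loop static mass increases strictly with $T$.*

*(b) Let $m_\sigma>2m_\pi$ and $m_q-|\mu|>m_\pi$. As $T\to0$, uniformly for $B$ in bounded intervals,*
$$
M^2(B,T)-M^2(B,0)=\frac{2\lambda m_\pi^2}{m_\sigma^2}\,I_0^T\left[\frac{y}{\sinh y}-R_0+o(1)\right], \tag{9}
$$
*where*
$$
y=\frac{eB}{2m_\pi T},\qquad R_0=\frac{m_\sigma^2+8m_\pi^2}{2(m_\sigma^2-4m_\pi^2)} .
$$
*In particular, for every $B>0$ the pole mass lies below its $T=0$ value at all sufficiently small $T>0$.*

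*Proof.* For (a), the three meson tadpoles increase with $T$, while $w$ decreases because $E>|\mu|$. Hence $X$ increases. Part (b) is proved in Appendix B. ∎

### C. All orders in the meson self-coupling

We now put the mesons on a finite periodic lattice $\Lambda$ with unit spacing and temporal extent $1/T$. Write
$$
\Phi=\sigma+i\pi^0=re^{i\theta},\qquad \Xi=\pi^1+i\pi^2=se^{i\chi},
$$
and take the action
$$
S=\tfrac12\sum_{\langle xy\rangle}\left(|\Phi_x-\Phi_y|^2+|\Xi_x-e^{iA_{xy}}\Xi_y|^2\right)+\sum_x\left[V(r_x^2+s_x^2)+U_B(r_x^2)-h\sigma_x\right]. \tag{10}
$$
The link phases $A_{xy}$ carry the magnetic flux. The potentials are
$$
V(\rho)=-\tfrac{a^2}2\rho+\tfrac\lambda4\rho^2+\Omega_q(\rho;0),\qquad U_B(\rho)=\Omega_q(\rho;B)-\Omega_q(\rho;0).
$$
Here $\Omega_q(\rho;B)$ is the quark potential at $m_q^2=g^2\rho$. The term $\Omega_q(\rho;0)$ carries a fixed momentum cutoff. The term $U_B$ is finite up to an irrelevant constant and grows at most logarithmically.

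For $g=0$, Eq. (10) is the lattice linear sigma model with no approximation. For $g>0$, it omits the gradient terms of the quark determinant and evaluates the magnetic part of that determinant on the neutral fields. It generates the one-loop potential of the condensate and every meson ring and vertex correction.

Assume $\mu=0$ or $|\mu|<\pi T\tan(\pi/16)$. Then Eq. (8) holds for every quark mass. Together with Appendix A, it gives the two properties we need:
$$
V''>0,\qquad U_B'\le0. \tag{11}
$$

A subscript $0$ means $A=0$ and $U_B=0$, with the same $T$ and bare parameters. Let $v$ be the volume average of $\langle\sigma_x\rangle$. Rotating $\Phi$ in the integral gives $\langle\sigma_x\rangle=h\sum_y\langle\pi^0_x\pi^0_y\rangle$, so Eq. (2) is exact on the lattice.

To define the decay constant $f_\nu$, give every $\Phi$ bond in direction $\nu$ a phase $\alpha$. With $\mathcal Z$ the partition function, set $f_\nu^2=-|\Lambda|^{-1}\partial_\alpha^2\ln\mathcal Z|_{\alpha=0}$.

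**Theorem 3.** *For all $\lambda>0$, $g\ge0$, $h\ge0$, real $a^2$ and link phases $A$, the following hold.*

*(a) $\langle\sigma_x\rangle_B\ge\langle\sigma_x\rangle_0$ at every site. If $h>0$ and some plaquette flux is not a multiple of $2\pi$, then $v(B,T)>v(0,T)$, and so*
$$
m_{\rm st}(B,T)<m_{\rm st}(0,T). \tag{12}
$$

*(b) At $h=0$, for all $x$ and $y$,*
$$
\langle\pi^0_x\pi^0_y\rangle_B\;\ge\;\langle\pi^0_x\pi^0_y\rangle_0\;\ge\;\tfrac12\left|\langle\Xi_x\bar\Xi_y\rangle_B\right|. \tag{13}
$$
*The second inequality also holds for $h>0$.*

*(c) $f_\nu^2(B,T)\ge f_\nu^2(0,T)$ in every direction.*

*Proof.* The three correlation inequalities used below, (C1)–(C3), are stated in Appendix C.

*Step 1: integrate out the angles.* At fixed moduli the angles form two independent XY models, with partition functions
$$
Z_n(r)=\int d\theta\;e^{\sum r_xr_y\cos(\theta_x-\theta_y)+h\sum r_x\cos\theta_x},
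$$
$$
Z_c(s;A)=\int d\chi\;e^{\sum s_xs_y\cos(\chi_x-\chi_y-A_{xy})}.
$$
The moduli have the probability density
$$
P_B(r,s)\propto Z_n(r)\,Z_c(s;A)\prod_xr_xs_x\,e^{-4(r_x^2+s_x^2)-V(r_x^2+s_x^2)-U_B(r_x^2)} .
$$
Write $\mathbb E_B$ for its expectation. Call a function *increasing* if it is nondecreasing in every $r_x$ and nonincreasing in every $s_x$.

*Step 2: $P_0$ satisfies the FKG condition.* Let $H_x$ be the derivative of the exponent of $Z_n$ with respect to $r_x$. It is a sum of cosines with nonnegative coefficients. For $x\ne y$, (C1) and (C2) give
$$
\partial_{r_x}\partial_{r_y}\ln Z_n=\mathbf 1_{x\sim y}\langle\cos(\theta_x-\theta_y)\rangle_r+\operatorname{Cov}_r(H_x,H_y)\ge0,
$$
where $x\sim y$ means that the sites are neighbors. The same argument applies to $Z_c(s;0)$. The only coupling between $r$ and $s$ is on site, where
$$
\partial_{r_x}\partial_{s_x}\ln P_0=-4r_xs_xV''<0 .
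$$
All mixed derivatives of $\ln P_0$ in the variables $(r,-s)$ are thus nonnegative. By (C3), increasing functions are positively correlated under $P_0$.

*Step 3: the field reweights by an increasing function.* We have $P_B\propto GP_0$, with
$$
G=W(s)\prod_xe^{-U_B(r_x^2)},\qquad W(s)=\frac{Z_c(s;A)}{Z_c(s;0)} .
$$
By (C1),
$$
\partial_{s_x}\ln W=\sum_{y\sim x}s_y\left[\langle\cos(\chi_x-\chi_y-A_{xy})\rangle_{s,A}-\langle\cos(\chi_x-\chi_y)\rangle_{s,0}\right]\le0 .
$$
With Eq. (11), this shows that $G$ is increasing. Hence, for every increasing $F$ of polynomial growth,
$$
\mathbb E_B[F]=\frac{\mathbb E_0[FG]}{\mathbb E_0[G]}\ge\mathbb E_0[F]. \tag{14}
$$

*Step 4: choose $F$.* By (C1) and (C2), XY averages of cosines at zero phases are nonnegative and nondecreasing in the moduli.

- The choice $F=r_x\langle\cos\theta_x\rangle_r$ gives the first claim of (a). Strictness is shown in Appendix C.
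- At $h=0$, $\langle\pi_x^0\pi_y^0\rangle$ is the expectation of $F=\frac12r_xr_y\langle\cos(\theta_x-\theta_y)\rangle_r$. This gives the first inequality of (b).
- By (C1), $|\langle\Xi_x\bar\Xi_y\rangle_B|\le\mathbb E_B[s_xs_y\langle\cos(\chi_x-\chi_y)\rangle_{s,0}]$. This function is decreasing, so its expectation is at most $\langle\Xi_x\bar\Xi_y\rangle_0$. By isospin symmetry the latter equals $2\langle\pi_x^0\pi_y^0\rangle_0$.
- We have $\mathcal Z(\alpha)/\mathcal Z(0)=\mathbb E[Z_n(r;\alpha)/Z_n(r;0)]$. The ratio inside is decreasing by the argument of Step 3, so the field lowers its expectation. Expanding to second order in $\alpha$ gives (c). ∎

The theorem also controls the mass read from the exponential decay of the correlator. Take a uniform field, and make the lattice infinitely long in the time direction ($T=0$) or along $z$. The zero-momentum $\pi^0$ correlator then decays as $c\,e^{-\mathcal M|n|}$. In the first case $\mathcal M$ is the pole mass, and in the second it is the longitudinal screening mass. Set
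$$
\hat{\mathcal M}=2\tanh(\mathcal M/2),\qquad Z=4c\tanh(\mathcal M/2).
$$
For $\mathcal M$ small compared with the cutoff, these reduce to the mass and the usual residue.

**Corollary.** *For $h>0$, $Z\,m_{\rm st}^2\le\hat{\mathcal M}^2\le m_{\rm st}^2$. Hence, with $Z_0$ the residue at $B=0$,*
$$
\frac{\hat{\mathcal M}^2(B,T)}{\hat{\mathcal M}^2(0,T)}\le\frac1{Z_0}\,\frac{v(0,T)}{v(B,T)}\le\frac1{Z_0}. \tag{15}
$$

The proof is in Appendix D.

## V. RESULTS

**Field dependence.** Theorem 1 establishes the decrease seen in Ref. [4] for all fields, temperatures and couplings, and at nonzero $\mu$. No dressed vertex is needed.

A minimum in $B$, such as that of Ref. [3], cannot occur in the complete one-loop result. It can occur when the loop masses are made field dependent, as in the NJL model at fixed coupling [8]. Theorem 1 does not cover such partial resummations. Like any one-loop result, it is quantitatively reliable only while the correction is small.

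**Temperature dependence.** The rise with $T$ holds for the static mass but not in general for the pole mass. The field gaps out the charged thermal pions, whose contribution is positive. It leaves the neutral ones, whose contribution is negative.

For $m_\sigma>4m_\pi$ we have $R_0<1$, and the low-temperature shift changes sign on the line $y/\sinh y=R_0$. For $2m_\pi<m_\sigma<4m_\pi$ the shift is negative even at $B=0$.

As a check, let $m_\sigma\to\infty$ at fixed $f$ in the pion terms. The thermal shift becomes $(m_\pi^2/f^2)(I_c^T-\frac12I_0^T)$, which is the ChPT result [10]. The cancellation between its two terms was noted in Ref. [9].

The couplings of Ref. [4] give $m_q\approx70$ MeV, outside the hypothesis of Theorem 2(b). Quarks are then the lightest thermal particles, and their contribution is positive. A constituent mass near 300 MeV satisfies the hypothesis.

**Beyond one loop.** Theorem 3 holds for every cutoff and volume. Its inequalities therefore survive any limit taken with field-independent renormalization.

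In the chiral limit, Eq. (13) shows that the field cannot raise the neutral screening mass or lower the charged one, in any direction. It also shows that long-range order at $(0,T)$ implies long-range order at $(B,T)$. Thus
$$
T_c(B)\ge T_c(0).
$$
Meson rings and vertex corrections, summed completely, cannot give inverse magnetic catalysis. If the effect reported in Ref. [11] is a property of the LSMq, it must come from the parts of the quark determinant omitted in Eq. (10). The quark-induced anisotropy of meson propagation [15] is one such part.

For $h>0$, Eq. (15) shows that the pole mass is below its zero-field value once the condensate has grown by a factor $1/Z_0$. The bubble in Eq. (5) gives the estimate $1-Z_0\approx\lambda/16\pi^2$ for $g=0$ and $m_\pi\ll m_\sigma$. This is about 2% at the value $\lambda=3.67$ used in Ref. [4].

## VI. CONCLUSION

We have proved that the complete one-loop $\pi^0$ pole mass of the LSMq decreases with the magnetic field at all $B$ and $T$, under condition (7). For realistic masses, we have shown that temperature first lowers it. To all orders in the meson self-coupling, the field raises the condensate, lowers the static mass and cannot lower the decay constant or the transition temperature.

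Three questions remain open. Theorem 3 compares $B$ with zero field, not two nonzero fields. For $h>0$, its bound on the pole mass carries the factor $1/Z_0$. Finally, it includes the quarks only through a local potential.

## Appendix A: Landau level sums

Let $F(u)$ be three times continuously differentiable for $u\ge m_q^2$, with $F^{(j)}=O(u^{-1/2-j})$ for $j\le3$ and $F'''<0$. We show that $\langle\!\langle F\rangle\!\rangle-\langle\!\langle F\rangle\!\rangle_{B=0}$ is finite and strictly increasing in $B$.

Regulate by $F\to Fe^{-\epsilon u}$. Fix $k_z$ and the flavor, and put $\varphi(t)=F(m_q^2+k_z^2+t)$ and $\eta=2b_f$. Up to a factor $1/2\pi$, the Landau sum is a trapezoidal sum with step $\eta$, and its $B\to0$ limit is the corresponding integral.

For $x=n+\tau$, with integer $n\ge0$ and $0\le\tau<1$, define
$$
p(x)=\frac{\tau(1-\tau)}2,\qquad Q(x)=\int_0^xp=\frac n{12}+\frac{\tau^2}4-\frac{\tau^3}6 .
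$$
Integrate by parts twice on each interval, and then once more overall:
$$
\eta\Big[\tfrac12\varphi(0)+\sum_{\ell\ge1}\varphi(\ell\eta)\Big]-\int_0^\infty\!\varphi\,dt=\int_0^\infty\!\varphi''\,\eta^2p(t/\eta)\,dt=-\int_0^\infty\!\varphi'''\,\eta^3Q(t/\eta)\,dt .
$$
Here $Q(x)=O(x)$, and $(Fe^{-\epsilon u})'''=O(u^{-7/2})$ uniformly in $\epsilon$. Dominated convergence therefore allows $\epsilon\to0$ under the $t$ and $k_z$ integrals.

Finally, with $x=t/\eta>0$,
$$
\partial_\eta\left[\eta^3Q(t/\eta)\right]=\eta^2\left[3Q(x)-xp(x)\right]=\frac{\eta^2}4\left\{\tau^2+n\left[\tau^2+(1-\tau)^2\right]\right\}>0 .
$$
Since $-\varphi'''>0$, the claim follows.

## Appendix B: Low-temperature limit

With $E_j=\sqrt{k^2+m_j^2}$, the thermal part of the bubble is
$$
Y^T(\omega)=\int\!\frac{d^3k}{(2\pi)^3}\sum_\pm\left[\frac{n_B(E_\pi)}{2E_\pi}\frac1{\Delta-\omega^2\pm2\omega E_\pi}-\frac{n_B(E_\sigma)}{2E_\sigma}\frac1{\Delta+\omega^2\pm2\omega E_\sigma}\right].
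$$
Insert this into Eq. (6). Up to powers of $T$, the terms with thermal $\sigma$ mesons are $O(e^{-m_\sigma/T})$, and those with thermal quarks are $O(e^{-(m_q-|\mu|)/T})$. For bounded $B$, both are uniformly negligible against $I_0^T\propto T^{3/2}e^{-m_\pi/T}$.

The remaining terms are
$$
\frac{2\lambda m_\pi^2}{m_\sigma^2}\left[I_c^T-\mathrm{PV}\!\int\!\frac{d^3k}{(2\pi)^3}\frac{n_B(E_\pi)}{E_\pi}R(E_\pi)\right],
$$
where
$$
R(E)=-\frac12+\frac{m_\sigma^2}{m_\pi^2}\left[\frac{\Delta\,(m_\sigma^2-2m_\pi^2)}{(m_\sigma^2-2m_\pi^2)^2-4m_\pi^2E^2}-1\right].
$$
For $m_\sigma>2m_\pi$, the pole of $R$ lies a fixed distance above $E=m_\pi$. The Bose factor concentrates at $E=m_\pi$, where $R=R_0$. The integral is therefore $I_0^T[R_0+o(1)]$.

By Eq. (4), $I_c^T/I_0^T$ is the average of $eBs/\sinh eBs$ with the positive weight
$$
s^{-2}e^{-m_\pi^2s}\sum_{n\ge1}e^{-n^2/(4T^2s)} .
$$
As $T\to0$, the term $n=1$ dominates. It concentrates at $s=1/(2m_\pi T)$ with relative width $O(\sqrt{T/m_\pi})$. Since $x/\sinh x$ is bounded and uniformly continuous in $\ln x$, the ratio is $y/\sinh y+o(1)$ uniformly in $B$. This proves Eq. (9).

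## Appendix C: Correlation inequalities

Consider finitely many angles with weight $\exp\sum_b\kappa_b\cos(m_b\cdot\theta-A_b)$, where $\kappa_b\ge0$ and the $m_b$ are integer vectors. Let $m$ and $m'$ be integer vectors.

**(C1)** [13] For every real $\beta$, $\langle\cos(m\cdot\theta-\beta)\rangle_A\le\langle\cos m\cdot\theta\rangle_0$. Taking $A=0$ and $\beta=\pi$ shows that the right side is nonnegative.

We recall the proof. Take a copy $\theta$ without phases and a copy $\theta'$ with phases. Substitute $\theta=\xi-\zeta$ and $\theta'=\xi+\zeta$, which preserves the uniform measure on the torus. Then
$$
\cos m_b\!\cdot\!\theta+\cos(m_b\!\cdot\!\theta'-A_b)=2\cos(m_b\!\cdot\!\xi-A_b/2)\cos(m_b\!\cdot\!\zeta-A_b/2),
$$
$$
\cos m\!\cdot\!\theta-\cos(m\!\cdot\!\theta'-\beta)=2\sin(m\!\cdot\!\xi-\beta/2)\sin(m\!\cdot\!\zeta-\beta/2).
$$
Expanding the exponential writes the difference of the two averages as a sum of squares with nonnegative coefficients.

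**(C2)** [16] At $A=0$, $\operatorname{Cov}(\cos m\cdot\theta,\cos m'\cdot\theta)\ge0$.

**(C3)** (FKG inequality [17]) Let $P>0$ be a density on a product of intervals, with $\partial_i\partial_j\ln P\ge0$ for $i\ne j$. Then square-integrable functions that are nondecreasing in every variable have nonnegative covariance.

**A strict form of (C3).** Suppose in addition that $F$ is strictly increasing in one variable $t$, and that $G$ is continuous and not independent of $t$. Then $\operatorname{Cov}(F,G)>0$.

To see this, note that the law conditioned on $t$ satisfies (C3). The ratio of its densities at $t'>t$ and at $t$ is nondecreasing, so this law increases stochastically with $t$. Thus $\mathbb E[F|t]$ is strictly increasing, and $\mathbb E[G|t]$ is nondecreasing and nonconstant. Therefore
$$
\operatorname{Cov}(F,G)\ge\operatorname{Cov}(\mathbb E[F|t],\mathbb E[G|t])>0 .
$$

**Strictness in Theorem 3(a).** Let $P'\propto P_0\prod_xe^{-U_B(r_x^2)}$. It satisfies (C3) in the variables $(r,-s)$, because single-variable factors do not change mixed derivatives.

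Take $F=\sum_xr_x\langle\cos\theta_x\rangle_r$. For $h>0$, (C2) bounds $\langle\cos\theta_x\rangle_r$ below by its positive single-site value. So $F$ is strictly increasing in every $r_x$. As in Eq. (14), $\mathbb E'[F]\ge\mathbb E_0[F]$.

Put $\tilde F(s)=\mathbb E'[F|s]$. Since $V''>0$, the strict form of (C3) gives
$$
\partial_{s_x}\tilde F=-2s_x\operatorname{Cov}'\!\left(F,V'(r_x^2+s_x^2)\,\big|\,s\right)<0 .
$$

Next, the character expansion writes $Z_c(s;A)$ as a sum over conserved integer currents $j$, with positive weights multiplied by $\cos(j\cdot A)$. A plaquette with nontrivial flux therefore makes $W<1$. Since $W\to1$ as $s\to0$, $W$ is not constant.

Applying the strict form again gives $\operatorname{Cov}'(F,W)=\operatorname{Cov}'(\tilde F,W)>0$. Since $P_B\propto WP'$, we conclude that $\mathbb E_B[F]>\mathbb E'[F]\ge\mathbb E_0[F]$.

## Appendix D: Spectral bound

Choose a gauge in which $A$ has no $t$ or $z$ component and does not depend on $t$ or $z$. Treat each slice transverse to the long direction as one vector spin. Equation (10) is then a ferromagnetic chain with the same a priori measure at every site.

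Let $\Pi_n$ be the sum of $\pi^0$ over slice $n$, divided by the square root of the slice volume. Its mean vanishes by the symmetry $\pi^0\to-\pi^0$. The transfer operator is positive and trace class, with a strictly positive kernel. In the infinite chain, therefore,
$$
\langle\Pi_0\Pi_n\rangle=\sum_kc_ke^{-\mathcal M_k|n|},\qquad c_k>0,\quad\mathcal M_k\ge\mathcal M>0 .
$$
The Fourier transform $\hat C(p)$ of this correlator satisfies
$$
\hat C(0)=\sum_kc_k\coth\frac{\mathcal M_k}2=\frac1{m_{\rm st}^2},\qquad\hat C(\pi)=\sum_kc_k\tanh\frac{\mathcal M_k}2 .
$$

The infrared bound [18] states that $\hat C(p)\le1/(2-2\cos p)$ for $p\ne0$. It holds for any unit component of a nearest-neighbor ferromagnet with unit coupling and arbitrary single-spin measure. Thus $\hat C(\pi)\le1/4$, and
$$
\frac Z{\hat{\mathcal M}^2}=c\coth\frac{\mathcal M}2\le\hat C(0)\le\hat C(\pi)\coth^2\frac{\mathcal M}2\le\frac1{\hat{\mathcal M}^2}.
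$$
Using the upper bound at $B$, the lower bound at zero field and Theorem 3(a) gives Eq. (15).
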